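\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}

\title[A weighted S\'ark\"ozy theorem for shifted primes]{A twisted Bombieri--Vinogradov estimate and a weighted S\'ark\"ozy theorem for shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that no Dirichlet $L$-function vanishes for $\re(s)>\Theta$, and let $\kappa=(1-\Theta)/3$. We prove a Bombieri--Vinogradov estimate for primes twisted by $e(p\theta)$, on average over $\theta$ with respect to an arbitrary spread-out measure. We deduce that if $f\colon\{1,\ldots,N\}\to\mathbb{C}$ has zero autocorrelation at every shifted prime $p-1$, then $|\sum f(n)|^2\ll N^{1-\kappa+\epsilon}\sum|f(n)|^2$. Indicator functions give S\'ark\"ozy's theorem. At $\Theta=\frac12$, the van der Corput exponent for shifted primes rises from Green's $\frac1{12}$ to $\frac16$. We also prove, unconditionally, that this exponent cannot exceed $\frac12$.
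\end{abstract}

\maketitle

\section{Introduction and statement of results}

For an integer $N\geq2$, write $\delta(N)$ for the largest value of $|A|/N$ over the sets $A\subseteq\{1,\ldots,N\}$ such that $A-A$ contains no shifted prime $p-1$. S\'ark\"ozy \cite{Sarkozy} showed that $\delta(N)\to0$. Lucier \cite{Lucier}, Ruzsa and Sanders \cite{RS}, and Wang \cite{Wang} sharpened the rate of decay, and Green \cite{Green} was the first to save a power of $N$. Thorner and Zaman \cite{TZ} made his exponent explicit, obtaining $\delta(N)\ll N^{-1/10^{18}}$. Under the generalized Riemann hypothesis (GRH), Green \cite{Green2} obtained $\delta(N)\ll N^{-1/12+\epsilon}$; see also Gu and Nguy\^en \cite{GN}.

These power savings hold for two quantities that are harder to bound than $\delta(N)$. For a function $f\colon\Z\to\mathbb{C}$ supported on $\{1,\ldots,N\}$, put $C_f(h)=\sum_nf(n+h)\overline{f(n)}$, and define
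\[
\delta^*(N):=\sup\Big\{\frac{|\sum_nf(n)|^2}{N\sum_n|f(n)|^2}\colon f\neq0,~C_f(p-1)=0\text{ for all primes }p\Big\}.
\]
The van der Corput constant $\gamma(N)$, which goes back to Kamae and Mend\`es France \cite{KMF}, is the infimum of $a_0$ over the real cosine polynomials
\begin{equation}\label{eqn:T}
T(\theta)=a_0+\sum_{p\leq N}a_{p-1}\cos(2\pi(p-1)\theta),\qquad T\geq0,\quad T(0)=1.
\end{equation}
One has $\delta(N)\leq\delta^*(N)\ll\gamma(N)$ (see \cite[Chapter 2]{Montgomery}). For general sets of forbidden differences, a bound for $\delta$ implies no bound for $\gamma$ \cite{Bourgain}. The arguments in \cite{Green2,TZ} bound $\gamma(N)$, and their exponents are the best that we know of for it. In the other direction, Green \cite[Section 1]{Green} reports no lower bound for $\gamma(N)$ beyond Ruzsa's bound \cite{Ruzsa} for $\delta(N)$, which has size $N^{-1+o(1)}$.

Throughout, we fix $\Theta\in[\frac12,1)$ such that no Dirichlet $L$-function has a zero with $\re(s)>\Theta$, and we put
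\[
\kappa:=\frac{1-\Theta}{3}.
\]
The preprint \cite{OpenAI} proves that $\Theta=\frac78$ is admissible, which gives $\kappa=\frac1{24}$. A proof of GRH has since been announced (see \cite{Liu}); it gives $\Theta=\frac12$ and $\kappa=\frac16$. We have not verified these works, so we keep the dependence on $\Theta$ visible. Our first result extends S\'ark\"ozy's theorem to an inequality for arbitrary complex weights.

\begin{theorem}\label{thm:Sarkozy}
Let $\epsilon>0$ and $2\leq H\leq N$. If $f\colon\Z\to\mathbb{C}$ is supported on $\{1,\ldots,N\}$, then
\[
\Big|\sum_nf(n)\Big|^2\ll_\epsilon NH^{\epsilon}\Big(\frac1{H^{\kappa}}\sum_n|f(n)|^2+\frac1H\sum_{p\leq H}|C_f(p-1)|\Big).
\]
In particular, if $A\subseteq\{1,\ldots,N\}$ and $A-A$ contains no shifted prime $p-1$, then $|A|\ll_\epsilon N^{1-\kappa+\epsilon}$.
\end{theorem}

One expects that $\delta(N)=N^{-1+o(1)}$. We show that the corresponding statements for $\delta^*(N)$ and $\gamma(N)$ are false.

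\begin{theorem}\label{thm:vdC}
For all $\epsilon>0$ and $N\geq2$, we have
\[
N^{-1/2}\ll\delta^*(N)\ll_\epsilon N^{-\kappa+\epsilon},\qquad N^{-1/2}\ll\gamma(N)\ll_\epsilon N^{-\kappa+\epsilon}.
\]
The lower bounds use no information about zeros.
\end{theorem}

The upper bounds rest on an estimate for primes in progressions. Write $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$. For a finite positive Borel measure $\nu$ on $\T$, let $\widehat\nu(n)=\int e(n\theta)\,d\nu(\theta)$, and let $\|\nu\|_H$ be the supremum of $\nu(I)$ over the closed arcs $I$ of length $1/H$. Let $H$ be large and $X=H/(\log H)^2$. For $(b,d)=1$, define
\[
S(\theta;d,b):=\sum_{u\equiv b\pmod d}\Lambda(u)e^{-u/X}e(u\theta).
\]
Modulo $1$, there is at most one reduced fraction $a/q$ with $q\leq\frac12\sqrt H$ and $|q\theta-a|\leq1/(2\sqrt H)$. If it exists, we call it the \emph{approximant} of $\theta$, and we set
\[
M(\theta;d,b):=\frac{\E[\one_{u\equiv b\pmod d}\,e(au/q)]}{X^{-1}-2\pi i(\theta-a/q)}.
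\]
Here and below, $\E$ denotes the mean of a periodic function of $u$ over the reduced classes modulo any of its periods. If $\theta$ has no approximant, we set $M(\theta;d,b)=0$.

\begin{theorem}\label{thm:BV}
Let $\epsilon>0$. If $\|\nu\|_H\leq1$ and $R:=\nu(\T)\leq H^\kappa$, then
\[
\sum_{d\leq H^\kappa}\max_{(b,d)=1}\int_\T|S(\theta;d,b)-M(\theta;d,b)|\,d\nu(\theta)\ll_\epsilon H^{1+\epsilon}(RH^{-\kappa})^{1/2}.
\]
\end{theorem}

Balog and Perelli \cite{BP}, Mikawa \cite{Mikawa}, and Matom\"aki \cite{Matomaki} studied such sums for a single $\theta$. There the dispersion method leads to counting the small values of $\|d^2\ell\theta\|$, and the sparsity of the squares causes a loss. We keep the integral over $\theta$ inside the Cauchy--Schwarz inequality. Since $\nu$ is spread out, the pairs of frequencies for which the loss occurs turn out to have little mass. The resulting classification of pairs by a three-dimensional lattice resembles Maynard's \cite{Maynard} for integers with restricted digits.

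Our weight in Section \ref{sec:Sarkozy} has the local factors of Green's model $\Lambda(n+1)\Lambda(n-1)\tau(n)^2$ \cite[Section 3]{Green}, up to the constant at $n\equiv0$. Green truncates each factor separately, whereas we truncate the whole product once. The lower bounds adapt Vaughan's use \cite{Vaughan} of Ramanujan sums to bound the $L^1$ mean of the exponential sum over primes.

\begin{remark}
We expect that $\frac12$ is the true exponent in Theorem \ref{thm:vdC}, but we cannot prove more than $\frac16$. Section \ref{sec:notation} identifies the obstruction. Our proof never uses that $\one_A$ is nonnegative, and we do not claim that its exponent is the best available for sets. The conjecture $\delta(N)=N^{-1+o(1)}$ remains open. By Theorem \ref{thm:vdC}, no argument that passes through $\delta^*$ or $\gamma$ can give $|A|=o(\sqrt N)$.
\end{remark}

\subsection*{Outline of the paper}
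Section \ref{sec:aux} collects lemmas on primes, lattices, and measures. Section \ref{sec:notation} fixes the parameters. The bilinear estimate at the heart of the paper is in Section \ref{sec:bilinear}, and Theorem \ref{thm:BV} follows in Section \ref{sec:BV}. We prove Theorems \ref{thm:Sarkozy} and \ref{thm:vdC} in Section \ref{sec:Sarkozy}.

\section{Auxiliary results}\label{sec:aux}

We write $\|x\|$ for the distance from $x$ to $\Z$ and $\tau$ for the divisor function. Implied constants may depend on $\Theta$ and on the small number $\epsilon>0$, whose value may change from line to line.

\subsection{Sums over primes}
The first lemma follows Hardy and Littlewood \cite{HL}. It is the only place where zeros enter.

\begin{lemma}\label{lem:HL}
Let $|\beta|\leq1$ and $z=X^{-1}-2\pi i\beta$. If $\chi$ is a Dirichlet character modulo $L\leq H$, then
\[
\sum_{u\geq1}\Lambda(u)\chi(u)e^{-uz}=\frac{\one_{\chi\textup{ principal}}}{z}+O\big(H^{\Theta+\epsilon}(1+H|\beta|)^{1/2}\big).
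\]
\end{lemma}

\begin{proof}
The sum equals $-\frac1{2\pi i}\int_{(2)}\frac{L'}{L}(s,\chi)\Gamma(s)z^{-s}\,ds$. Move the contour to $\re(s)=\sigma:=\Theta+\epsilon<1$, collecting the main term at $s=1$. All zeros lie at distance at least $\epsilon$ from the new line. The usual partial fraction formula \cite[Chapter 16]{Davenport} therefore gives $\frac{L'}{L}(\sigma+it,\chi)\ll\log(H(|t|+2))$. Since $\frac\pi2-|\arg z|\geq\cos(\arg z)=1/(X|z|)$, Stirling's formula gives
\[
\Gamma(\sigma+it)z^{-\sigma-it}\ll|z|^{-\sigma}(1+|t|)^{\sigma-1/2}e^{-|t|/(X|z|)}.
\]
The new integral is thus $\ll X^\sigma(X|z|)^{1/2}\log H$, and $X|z|\ll1+H|\beta|$.
\end{proof}

\begin{lemma}\label{lem:local}
If $(a,q)=(b,d)=1$, then $|\E[\one_{u\equiv b\pmod d}\,e(au/q)]|\leq1/\varphi([d,q])$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, we may take $d=p^i$ and $q=p^j$. If $j\leq i$, the mean has modulus $1/\varphi(d)$. If $0=i<j$, it equals $\mu(q)/\varphi(q)$. If $0<i<j$, it vanishes.
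\end{proof}

\subsection{Counting lattice points}
Let $\mathcal B\subseteq\R^k$ be a symmetric convex body with successive minima $\lambda_1\leq\cdots\leq\lambda_k$ with respect to $\Z^k$. We use the standard estimates \cite[Section 3.5]{TaoVu}
\[
\lambda_1\cdots\lambda_k\asymp_k\operatorname{vol}(\mathcal B)^{-1},\qquad|\mathcal B\cap\Z^k|\ll_k\prod_i\max\{1,\lambda_i^{-1}\}.
\]
In particular, if $\mathcal B$ contains $k$ independent integer points, then $|\mathcal B\cap\Z^k|\ll_k\operatorname{vol}(\mathcal B)$.

\begin{lemma}\label{lem:lattice}
Let $\alpha,\beta\in\R$, $A,B\geq1$, and $\Delta>0$. Let $J$ be the number of $(n,\ell,j)\in\Z^3$ with
\[
|n|\leq A,\qquad|\ell|\leq B,\qquad|n\alpha+\ell\beta-j|\leq\Delta.
\]
At least one of the following holds, with absolute implied constants.
\begin{enumerate}[(a)]
\item These points all lie on one line through the origin.
\item $J\ll AB\Delta$.
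\item There is an integer $m$ with $1\leq m\ll AB/J$, $\|m\alpha\|\ll B\Delta/J$, and $\|m\beta\|\ll A\Delta/J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities define a body $\mathcal B$ of volume $8AB\Delta$. If $\lambda_2>1$, then (a) holds. If $\lambda_3\leq1$, then (b) holds. Otherwise $\lambda_1\lambda_2\ll1/J$. Choose independent integer points $(n_i,\ell_i,j_i)\in\lambda_i\mathcal B$ for $i=1,2$. Put $y_i=n_i\alpha+\ell_i\beta-j_i$ and $m=n_1\ell_2-n_2\ell_1$. Then $m\ll AB/J$, and
\begin{align*}
m\alpha-(\ell_2j_1-\ell_1j_2)&=\ell_2y_1-\ell_1y_2\ll B\Delta/J,\\
m\beta-(n_1j_2-n_2j_1)&=n_1y_2-n_2y_1\ll A\Delta/J.
\end{align*}
If $m\neq0$, then (c) holds with $|m|$. If $m=0$, then one of the two integers in parentheses is nonzero, by independence. Hence $J\ll(A+B)\Delta$, and (b) holds.
\end{proof}

\subsection{Counting pairs of frequencies}
Recall that the Fej\'er kernel
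\[
F_L(x)=\sum_{|j|<L}\Big(1-\frac{|j|}L\Big)e(jx)=\frac1L\Big|\sum_{0\leq j<L}e(jx)\Big|^2
\]
satisfies $0\leq F_L(x)\ll L(1+L\|x\|)^{-2}$.

\begin{lemma}\label{lem:pairs}
Let $\|\nu\|_H\leq1$ and $R=\nu(\T)$. If $1\leq Q\leq H$ and $QR\leq H$, then
\[
\sum_{1\leq k\leq Q}(\nu\times\nu)\big(\{(\theta,\theta')\colon\|k(\theta-\theta')\|\leq Q/H\}\big)\ll H^\epsilon QR.
\]
\end{lemma}

\begin{proof}
First,
\[
\sum_{|n|\leq H}|\widehat\nu(n)|^2\leq2\iint F_{\lceil2H\rceil}(\theta-\theta')\,d\nu(\theta)\,d\nu(\theta')\ll HR.
\]
Now let $L=\lceil H/(4Q)\rceil$. We have $F_L(x)\geq L/2$ when $\|x\|\leq Q/H$. The sum in the lemma is therefore at most
\[
\frac2L\sum_{k\leq Q}\sum_{|j|<L}|\widehat\nu(jk)|^2\ll\frac QH\Big(QR^2+\sum_{1\leq n\leq H}\tau(n)|\widehat\nu(n)|^2\Big)\ll H^\epsilon QR.\qedhere
\]
\end{proof}

\section{Notation, conventions, and the choice of parameters}\label{sec:notation}

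The following conventions are in force in Sections \ref{sec:bilinear} and \ref{sec:BV}.
\begin{enumerate}[(i)]
\item $H$ is sufficiently large, and $X=H/(\log H)^2$.
\item $D_0=H^\kappa$ and $P=\frac12H^{2\kappa}$. Since $\kappa\leq\frac16$, we have $D_0P\leq\frac12\sqrt H$.
\item $\|\nu\|_H\leq1$, $R=\nu(\T)\leq H^\kappa$, and $\eta=RH^{-\kappa}\leq1$.
\item For each $d\leq D_0$, the class $b_d$ is an arbitrary reduced class modulo $d$.
\item The notation $d\sim D$ means $D/2<d\leq D$.
\item The major arcs for the modulus $d$ are
\[
\mathfrak M_d=\{\theta\in\T\colon\|kd\theta\|\leq dP/H\text{ for some integer }1\leq k\leq P\},
\]
and the minor arcs are $\mathfrak m_d=\T\setminus\mathfrak M_d$.
\end{enumerate}
These choices ensure that if $1\leq D\leq D_0$ and $P\leq K\leq2\sqrt H$, then
\begin{equation}\label{eqn:key}
\frac{DR}K+\frac{R^2}P+\frac{DKR^2}H+\frac{D^3PR}H+RD_0\sqrt P\,H^{\Theta-1}\ll\eta.
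\end{equation}
The last term comes from the major arcs and dictates the value of $\kappa$. The third term is the expected number of chance coincidences in our bilinear estimate. When $D$ and $R$ are near $H^\kappa$ and $K$ is near $\sqrt H$, it forces $\kappa\leq\frac16$, whatever is known about zeros.

\section{The main bilinear estimate}\label{sec:bilinear}

\begin{proposition}\label{prop:bilinear}
Let $P\leq K\leq2\sqrt H$, and let $|\alpha_m|,|\beta_n|\leq1$. Then
\[
\sum_{d\leq D_0}\int_{\mathfrak m_d}\Big|\sum_{\substack{m\leq4H/K,~n\leq K\\mn\equiv b_d\pmod d}}\alpha_m\beta_ne(mn\theta)\Big|\,d\nu(\theta)\ll H^{1+\epsilon}\eta^{1/2}.
\]
\end{proposition}

It suffices to treat one range $d\sim D$ with $1\leq D\leq D_0$. We fix such a range for the rest of the section.

\subsection{Reduction to a counting problem}
Let $M=H/K$, and let $I_d$ be the integral in Proposition \ref{prop:bilinear}. For some measurable function $c_d$ of modulus $1$, we have
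\[
I_d=\sum_{m\leq4M}\alpha_mG_d(m),\qquad G_d(m):=\sum_{\substack{n\leq K\\mn\equiv b_d\pmod d}}\beta_n\int_{\mathfrak m_d}c_d(\theta)e(mn\theta)\,d\nu(\theta).
\]
Fix a Schwartz function $\Phi\geq0$ such that $\Phi\geq1$ on $[-4,4]$ and $\widehat\Phi$ is supported in $[-1,1]$. By the Cauchy--Schwarz inequality,
\[
I_d^2\leq4M\sum_{m\in\Z}\Phi(m/M)|G_d(m)|^2.
\]
When we expand the square, the variables $n,n'$ are coprime to $d$ and congruent modulo $d$, and $m$ runs over a single class modulo $d$. By Poisson summation, the sum of $\Phi(m/M)e(m\zeta)$ over such a class is $O(M/d)$, and it vanishes unless $\|d\zeta\|\leq d/M$. Applying Cauchy--Schwarz again, now in $d$, we find that
\begin{equation}\label{eqn:CS}
\Big(\sum_{d\sim D}I_d\Big)^2\ll M^2\mathcal E,\qquad\mathcal E:=\sum_{d\sim D}\iint_{\mathfrak m_d\times\mathfrak m_d}W_d(\theta,\theta')\,d\nu(\theta)\,d\nu(\theta').
\end{equation}
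Here $W_d(\theta,\theta')$ is the number of pairs $1\leq n,n'\leq K$ with
\[
n\equiv n'\pmod d,\qquad\|d(n\theta-n'\theta')\|\leq DK/H.
\]
Our goal is to prove that $\mathcal E\ll H^\epsilon K^2\eta$.

\subsection{Pairs with a common small denominator}
Let $1\leq Y\leq P$. Given $\theta$ and $\theta'$, put $\xi=\theta-\theta'$. Let $\mathcal D_Y(\theta,\theta')$ be the set of $d\sim D$ such that $\theta'\in\mathfrak m_d$ and some integer $m$ satisfies
\begin{equation}\label{eqn:DY}
1\leq m\leq Y,\qquad\|md\xi\|\leq DY/H,\qquad\|md^2\theta'\|\leq D^2Y/H.
\end{equation}

\begin{lemma}\label{lem:DY}
We have
\[
\iint|\mathcal D_Y(\theta,\theta')|\,d\nu(\theta)\,d\nu(\theta')\ll H^\epsilon DY\Big(\frac{D^3YR}H+\frac{R^2}P\Big).
\]
\end{lemma}

\begin{proof}
Fix real representatives of a pair $(\theta,\theta')$ for which $\mathcal D=\mathcal D_Y(\theta,\theta')$ is nonempty. For each $d\in\mathcal D$, choose $m_d$ as in \eqref{eqn:DY}, together with integers $i_d$ and $j_d$ nearest to $m_dd\xi$ and $m_dd^2\theta'$ respectively. For $d,d'\in\mathcal D$, convention (ii) gives
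\[
|i_dm_{d'}d'-i_{d'}m_dd|\leq2(DY)^2/H<1.
\]
All the fractions $i_d/(m_dd)$ are therefore equal to one reduced fraction $a/q$. Put $Q=\max\{q,H|q\xi-a|\}$. Then $q\mid m_dd$, and
\[
\frac{m_dd}q\,Q=\max\{m_dd,\,H|m_dd\xi-i_d|\}\leq DY.
\]
It follows that $Q\leq DY$. Moreover, with $s_d=m_dd^2/q$, the integer point $(s_d,j_d)$ lies in the parallelogram
\[
|s|\leq D^2Y/Q,\qquad|sq\theta'-j|\leq D^2Y/H.
\]

Suppose first that the vectors $(s_d,j_d)$ are not all parallel. The parallelogram then contains $O(D^4Y^2/(QH))$ integer points. Each positive $s$ arises from at most $\tau(sq)$ values of $d$, so
\[
|\mathcal D|\ll H^\epsilon\frac{D^4Y^2}{QH}.
\]
If $Q\sim2^i$, then $q\leq2^i$ and $\|q\xi\|\leq2^i/H$. By Lemma \ref{lem:pairs}, such pairs $(\theta,\theta')$ have total mass $O(H^\epsilon2^iR)$. Summing over $2^i\leq2DY$, we see that this case contributes $O(H^\epsilon D^4Y^2R/H)$.

Suppose instead that the vectors are all parallel. All the fractions $j_d/(m_dd^2)$ are then equal to one reduced fraction $a'/q'$, with $q'\leq H$. Let $d\in\mathcal D$, and put $g=(q',d)$ and $k=m_dg$. Since $q'$ divides both $m_dd^2$ and $m_ddq'$, it divides $kd$. Hence
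\[
k\leq gY,\qquad\|kd\theta'\|\leq kd\cdot\frac{D^2Y}{Hm_dd^2}\leq\frac{4gYd}H.
\]
As $\theta'\notin\mathfrak M_d$, we must have $4gY>P$. Thus $d$ is a multiple of a divisor of $q'$ that exceeds $P/(4Y)$, and so $|\mathcal D|\leq4\tau(q')DY/P$. This case contributes $O(H^\epsilon DYR^2/P)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bilinear}}
The terms with $n=n'$ in $W_d$ satisfy $\|nd\xi\|\leq DK/H$. By the divisor bound and Lemma \ref{lem:pairs} with $Q=DK$, they contribute $O(H^\epsilon DKR)$ to $\mathcal E$.

In the other terms, write $n'=n+d\ell$ with $0<|\ell|\leq2K/D$. Then
\[
d(n\theta-n'\theta')=n\cdot d\xi-\ell\cdot d^2\theta'.
\]
For each $(d,\theta,\theta')$, apply Lemma \ref{lem:lattice} with
\[
\alpha=d\xi,\qquad\beta=-d^2\theta',\qquad A=K,\qquad B=2K/D,\qquad\Delta=DK/H.
\]

In case (a), there are $O(K/D)$ points with $\ell\neq0$. The contribution to $\mathcal E$ is $O(KR^2)$.

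In case (b), there are $O(K^3/H)$ points. The contribution is $O(DK^3R^2/H)$.

In case (c), there is a power of two $Y\geq1$, with $Y\asymp K^2/(DJ)$, for which \eqref{eqn:DY} has a solution. If $Y>P$, then $J\ll K^2/(DP)$, and the contribution is $O(K^2R^2/P)$. If $Y\leq P$, then $d\in\mathcal D_Y(\theta,\theta')$ and $J\ll K^2/(DY)$. By Lemma \ref{lem:DY}, these terms contribute
\[
\ll\sum_{Y=2^i\leq P}\frac{K^2}{DY}\iint|\mathcal D_Y(\theta,\theta')|\,d\nu(\theta)\,d\nu(\theta')\ll H^\epsilon K^2\Big(\frac{D^3PR}H+\frac{R^2}P\Big).
\]

Collecting these bounds and using $K\geq P$ and \eqref{eqn:key}, we obtain
\[
\mathcal E\ll H^\epsilon K^2\Big(\frac{DR}K+\frac{R^2}P+\frac{DKR^2}H+\frac{D^3PR}H\Big)\ll H^\epsilon K^2\eta.
\]
The proposition now follows from \eqref{eqn:CS}.\qed

\section{Proof of Theorem \ref{thm:BV}}\label{sec:BV}

Choose $b_d$ to attain the maximum in Theorem \ref{thm:BV}. Abbreviate $S_d(\theta)=S(\theta;d,b_d)$ and $M_d(\theta)=M(\theta;d,b_d)$. When $\theta$ has the approximant $a/q$, we write $\beta=\theta-a/q$, $z=X^{-1}-2\pi i\beta$, and $L=[d,q]$.

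\subsection{The major arcs}
Let $\theta\in\mathfrak M_d$, say $|kd\theta-j|\leq dP/H$ with $1\leq k\leq P$. By (ii), the fraction $j/(kd)$ in lowest terms is the approximant of $\theta$. We have $L\mid kd$ and $|\beta|\leq P/(kH)$, so
\begin{equation}\label{eqn:conductor}
\frac Ld(1+H|\beta|)\leq2P.
\end{equation}
On the reduced classes modulo $L$, expand
\[
\one_{u\equiv b_d\pmod d}\,e(au/q)=\sum_{\chi\pmod L}c_\chi\chi(u).
\]
The coefficient of the principal character is the numerator of $M_d(\theta)$. Parseval's identity gives $\sum|c_\chi|^2=1/\varphi(d)$, whence
\[
\sum_\chi|c_\chi|\leq\big(\varphi(L)/\varphi(d)\big)^{1/2}\leq(L/d)^{1/2}.
\]
The terms with $(u,L)>1$ contribute $O(H^\epsilon)$ to $S_d(\theta)$. Lemma \ref{lem:HL} and \eqref{eqn:conductor} now show that
\[
S_d(\theta)-M_d(\theta)\ll H^{\Theta+\epsilon}\sqrt P.
\]
By \eqref{eqn:key}, the major arcs contribute $O(RD_0\sqrt P\,H^{\Theta+\epsilon})=O(H^{1+\epsilon}\eta)$ in total.

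\subsection{The main term on the minor arcs}
Suppose that $\theta\in\mathfrak m_d$ has an approximant. Then $L\max\{1,H|\beta|\}>dP$, for otherwise $k=L/d$ would place $\theta$ in $\mathfrak M_d$. Since $|z|\geq\max\{1/H,|\beta|\}$, Lemma \ref{lem:local} gives $M_d(\theta)\ll H^{1+\epsilon}/(dP)$. The total contribution is $O(H^{1+\epsilon}R/P)=O(H^{1+\epsilon}\eta)$.

\subsection{The sum over primes on the minor arcs}
Let subscripts denote restrictions of the support, and put $c=\mu_{\leq P}*\Lambda_{\leq P}$. Vaughan's identity \cite[Chapter 24]{Davenport} reads
\[
\Lambda=\Lambda_{\leq P}+\mu_{\leq P}*\log-\,c_{\leq P}*1-c_{>P}*1+(\mu_{>P}*1)*\Lambda_{>P}.
\]

Let $\theta\in\mathfrak m_d$. By partial summation, the first three terms contribute to $S_d(\theta)$ an amount
\[
\ll H^\epsilon\Big(P+\sum_{m\leq P}\frac1{\|md\theta\|}\Big).
\]
By the definition of $\mathfrak m_d$, the points $md\theta$ with $0\leq m\leq P$ are $(dP/H)$-separated. The displayed quantity is therefore $O(H^{1+\epsilon}/(dP))$. Once again the total is $O(H^{1+\epsilon}\eta)$.

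In the last two terms, split the two variables dyadically into ranges $m\sim U$ and $n\sim V$, named so that $V\leq U$. The ranges with $UV>4H$ contribute $O(1)$ in total to $S_d(\theta)$, because $e^{-H/X}=e^{-(\log H)^2}$. In each of the other $O((\log H)^2)$ ranges, the coefficients are $O(H^\epsilon)$. We separate the variables, at the cost of a factor $O(\log H)$, by means of
\[
e^{-mn/X}=\frac1{2\pi i}\int_{(1/\log H)}\Gamma(s)\Big(\frac X{mn}\Big)^s\,ds.
\]
If $V\geq P$, we apply Proposition \ref{prop:bilinear} with $K=V\leq2\sqrt H$. If $V<P$, then the range comes from $c_{>P}*1$, and $m$ lies in the support of $c$. Hence $m\leq P^2\leq H/P$, and we apply Proposition \ref{prop:bilinear} with $K=P$. These two terms contribute $O(H^{1+\epsilon}\eta^{1/2})$. Since $\eta\leq\eta^{1/2}$, the proof is complete.\qed

\section{Upper and lower bounds in the weighted S\'ark\"ozy theorem}\label{sec:Sarkozy}

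\subsection{A weight with a nonnegative singular series}
For an odd prime $p$, put
\[
h_p(u)=\frac{p-1}p\big(2\cdot\one_{u\equiv1\pmod p}-\one_{u\equiv2\pmod p}\big)-\frac1p,
\]
and put $h_2=0$. In all cases $\E[h_p]=0$. With $D_0=H^\kappa$, define
\[
w(u):=\sum_{k\leq D_0}\mu(k)^2\prod_{p\mid k}h_p(u),\qquad\mathfrak S(a/q):=\E\big[w(u)e(a(u-1)/q)\big].
\]
Expanding the products, we obtain
\begin{equation}\label{eqn:w}
w(u)=\sum_{d\leq D_0}\sum_{\substack{b\pmod d\\(b,d)=1}}\lambda(d,b)\one_{u\equiv b\pmod d},\qquad\sum_b|\lambda(d,b)|\leq3^{\omega(d)}\sum_{k\leq D_0}\frac1k\ll H^\epsilon.
\end{equation}
Only classes with $d\mid(b-1)(b-2)$ occur. Thus $w(u)\ll H^\epsilon$ for $3\leq u\leq H$, while $w(u)\ll H^{\kappa+\epsilon}$ for every $u$.

\begin{lemma}\label{lem:singular}
Let $(a,q)=1$ and $q\leq H$. Then $\mathfrak S(a/q)\ll H^\epsilon/q$. If $q\leq D_0$, then $\mathfrak S(a/q)$ is real and nonnegative. Also, $\mathfrak S(0)=1$.
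\end{lemma}

\begin{proof}
By \eqref{eqn:w} and Lemma \ref{lem:local},
\[
\mathfrak S(a/q)\ll H^\epsilon\sum_{d\leq D_0}\frac{(d,q)}{dq}\ll\frac{H^\epsilon}q.
\]
Under $\E$, the residues of $u$ modulo powers of distinct primes are independent. Since $\E[h_p]=0$, only those $k$ that divide $q$ contribute to $\mathfrak S(a/q)$. If $q\leq D_0$, all squarefree divisors of $q$ are present. Writing $a/q\equiv\sum_{p^j\|q}a_p/p^j\pmod1$, we then have
\[
\mathfrak S(a/q)=\prod_{p^j\|q}\E\big[(1+h_p(u))e(a_p(u-1)/p^j)\big].
\]
A factor with $j\geq2$ vanishes. The factor with $p^j=2$ equals $1$. For $p$ odd and $j=1$, the factor is
\[
\frac1p\Big(\sum_{u=1}^{p-1}e\Big(\frac{a_p(u-1)}p\Big)+2-e\Big(\frac{a_p}p\Big)\Big)=\frac{2-2\cos(2\pi a_p/p)}p\geq0.\qedhere
\]
\end{proof}

\subsection{An inequality for measures}

\begin{proposition}\label{prop:measure}
For every finite positive Borel measure $\nu$ on $\T$ and every $H\geq2$,
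\[
\|\nu\|_H\ll H^{-\kappa+\epsilon}\nu(\T)+H^{-1+\epsilon}\sum_{p\leq H}|\widehat\nu(p-1)|.
\]
\end{proposition}

\begin{proof}
We may assume that $H$ is large and, by homogeneity, that $\|\nu\|_H=1$. We may also assume that $R=\nu(\T)\leq H^\kappa$, since the claim is trivial otherwise. Put $\eta=RH^{-\kappa}$. Translating $\nu$ does not change $|\widehat\nu|$, so we may suppose that the arc $I=[-\frac1{2H},\frac1{2H}]$ has $\nu(I)\geq\frac12$. Consider
\[
\Sigma:=\sum_{u\geq1}\Lambda(u)w(u)e^{-u/X}\widehat\nu(u-1).
\]
The terms with $u>H$, the term $u=2$, and the proper prime powers together contribute $O(RH^{1/2+\kappa+\epsilon})$. This is $O(H^{1+\epsilon}\eta)$, so
\begin{equation}\label{eqn:upper}
\Sigma\ll H^\epsilon\sum_{p\leq H}|\widehat\nu(p-1)|+H^{1+\epsilon}\eta.
\end{equation}

On the other hand, \eqref{eqn:w} and Theorem \ref{thm:BV} give
\[
\Sigma=\int_\T\mathcal M(\theta)\,d\nu(\theta)+O(H^{1+\epsilon}\eta^{1/2}),\qquad\mathcal M(\theta):=e(-\theta)\sum_{d,b}\lambda(d,b)M(\theta;d,b).
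\]
If $\theta$ has no approximant, then $\mathcal M(\theta)=0$. Otherwise, with $\beta=\theta-a/q$ and $z=X^{-1}-2\pi i\beta$, we have $|e(-\beta)-1|\leq|z|$, and so
\[
\mathcal M(\theta)=\frac{\mathfrak S(a/q)e(-\beta)}z=\frac{\mathfrak S(a/q)}z+O(H^\epsilon).
\]
Now $\re(1/z)>0$ and $|1/z|\leq X$. Lemma \ref{lem:singular} therefore shows that $\re\mathcal M(\theta)\geq-O(H^{1-\kappa+\epsilon})$ for every $\theta$. For $\theta\in I$, the approximant is $0/1$ and $\re(1/z)\geq X/2$. Hence
\begin{equation}\label{eqn:lower}
\re\Sigma\geq\frac X4-O(H^{1+\epsilon}\eta^{1/2}).
\end{equation}
Comparing \eqref{eqn:upper} and \eqref{eqn:lower}, we find that at least one of $H^\epsilon\eta$ and $H^{-1+\epsilon}\sum_{p\leq H}|\widehat\nu(p-1)|$ is $\gg1$, as required.
\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:Sarkozy}]
Let $\widehat f(\theta)=\sum_nf(n)e(n\theta)$ and $d\nu=|\widehat f(\theta)|^2\,d\theta$. Then $\nu(\T)=\sum|f(n)|^2$ and $|\widehat\nu(h)|=|C_f(h)|$. The kernel $V=2F_{2N}-F_N$ has Fourier coefficients equal to $1$ on $[-N,N]$, and $V(\theta)\ll N(1+N\|\theta\|)^{-2}$. By the Cauchy--Schwarz inequality,
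\[
\Big|\sum_nf(n)\Big|^2=\Big|\int_\T\widehat f\,V\,d\theta\Big|^2\leq\int_\T|V|\,d\theta\int_\T|V|\,d\nu\ll N\|\nu\|_N\leq N\|\nu\|_H.
\]
Apply Proposition \ref{prop:measure}. For the last assertion, take $f=\one_A$ and $H=N$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:vdC}]
The bound for $\delta^*(N)$ is Theorem \ref{thm:Sarkozy} with $H=N$. For $\gamma=\gamma(N)\leq1$, we use a standard duality argument (see \cite[Chapter 2]{Montgomery}). Let $E$ be the real span of the functions $\cos(2\pi(p-1)\theta)$ with $p\leq N$. We claim that
\[
-\gamma g(0)\leq\max g\qquad(g\in E).
\]
Since $g$ has mean zero, $\max g\geq0$, so the claim holds when $g(0)\geq0$. When $g(0)<0$, the polynomial $(\max g-g)/(\max g-g(0))$ has the form \eqref{eqn:T}. Its constant term is at most $(\max g)/(-g(0))$, and the claim follows.

By the Hahn--Banach and Riesz theorems, there is a probability measure $\sigma$ on $\T$ with $\int g\,d\sigma=-\gamma g(0)$ for all $g\in E$. We may replace $\sigma$ by its even part. Let $\nu$ be $\sigma$ plus an atom of mass $\gamma$ at $0$. Then $\nu(\T)\leq2$, and $\widehat\nu(p-1)=0$ for all $p\leq N$. Proposition \ref{prop:measure} gives $\gamma\leq\|\nu\|_N\ll N^{-\kappa+\epsilon}$.
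\end{proof}

\subsection{The lower bounds}

\begin{lemma}\label{lem:interpolate}
There is a finitely supported even function $g\colon\Z\to\R$ such that $g(0)=0$, $g(p-1)=1$ for all primes $p\leq N$, and
\[
B:=\sup_\theta\Big|\sum_ng(n)e(n\theta)\Big|\ll\sqrt N.
\]
\end{lemma}

\begin{proof}
Fix a smooth real function $\psi$ supported in $(\frac12,2)$ such that $\sum_{i\in\Z}\psi(x/2^i)=1$ for $x>0$. Let $Y$ run over the powers of two in $[2,2N]$, and let $\mathcal Q_Y$ be the set of squarefree integers $q\leq\sqrt Y$. With $c_q$ denoting the Ramanujan sum, put
\[
G_Y(u)=\frac{\psi(u/Y)}{|\mathcal Q_Y|}\sum_{q\in\mathcal Q_Y}\mu(q)c_q(u),\qquad g(n)=\sum_YG_Y(|n|+1).
\]
Since $G_Y(1)=0$, we have $g(0)=0$. If $\psi(p/Y)\neq0$, then $p>\sqrt Y$, so $c_q(p)=\mu(q)$ for every $q\in\mathcal Q_Y$. Thus $G_Y(p)=\psi(p/Y)$, and $g(p-1)=1$ for $p\leq N$.

The reduced fractions with denominators in $\mathcal Q_Y$ are $(1/Y)$-separated, and $|\mathcal Q_Y|\gg\sqrt Y$. Hence
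\[
\sum_uG_Y(u)e(u\theta)\ll\frac1{\sqrt Y}\sum_{q\in\mathcal Q_Y}\sum_{\substack{a\pmod q\\(a,q)=1}}\frac Y{(1+Y\|\theta+a/q\|)^2}\ll\sqrt Y.
\]
Summing over $Y$ gives $B\ll\sqrt N$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:vdC}]
Let $\widehat g(\theta)=\sum_ng(n)e(n\theta)$, with $g$ as in Lemma \ref{lem:interpolate}. If $T$ is as in \eqref{eqn:T}, then
\[
1-a_0=\sum_{p\leq N}a_{p-1}=\int_\T T\,\widehat g\,d\theta\leq B\int_\T T\,d\theta=Ba_0.
\]
Thus $\gamma(N)\geq1/(1+B)\gg N^{-1/2}$.

Next, define
\[
r(n)=\max\Big\{0,1-\frac{|n|}N\Big\}(1-g(n))+B\cdot\one_{n=0}.
\]
This function is supported on $|n|<N$ and vanishes at $p-1$ for every prime $p$. Moreover,
\[
\sum_nr(n)e(n\theta)=F_N(\theta)-(F_N*\widehat g)(\theta)+B\geq F_N(\theta)\geq0.
\]
By the Fej\'er--Riesz theorem, $r=C_f$ for some $f$ supported on $\{1,\ldots,N\}$. For this $f$, we have $|\sum f(n)|^2=\sum r(n)\geq N$ and $\sum|f(n)|^2=r(0)=1+B$. Therefore $\delta^*(N)\geq1/(1+B)\gg N^{-1/2}$.
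\end{proof}

\end{document}
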